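\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,mathtools,bbm}
\usepackage{hyperref}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\kk}{\mathbbm k}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\NN}{\mathbb N}
\newcommand{\FF}{\mathbb F}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cH}{\mathcal H}
\newcommand{\sY}{\mathscr Y}
\newcommand{\sU}{\mathscr U}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\HC}{\operatorname{HC}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\hgt}{\operatorname{ht}}

\allowdisplaybreaks[2]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

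\title[Hopf $\ZZ$-forms of Yangians]{Hopf $\ZZ$-forms for Yangians of arbitrary finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\fg$ be any finite dimensional simple Lie algebra. We show that the divided powers of suitably shifted Drinfeld generators generate a Hopf $\ZZ$-form of the Yangian $Y(\fg)$. This form has a triangular decomposition and a PBW basis, and its associated graded ring is Garland's $\ZZ$-form of $U(\fg[t])$. As applications, we classify the finite dimensional simple modules of the hyper Yangian in every characteristic. When the characteristic exceeds the lacing number of $\fg$, we construct a Frobenius homomorphism onto the hyper current algebra, identify its Hopf kernel with the small Yangian, and prove a Steinberg tensor product theorem.
\end{abstract}

\maketitle

\section{Introduction}

The divided power forms of Kostant \cite{Kos}, Garland \cite{Gar} and Lusztig \cite{Lus} exist in every Dynkin type, require no prime to be inverted, and are Hopf algebras. Their specializations admit Frobenius maps, which lead to tensor product theorems for algebraic groups \cite{St}, for quantum affine algebras at roots of unity \cite{CP}, and for hyper loop algebras \cite{JM}. For Yangians, a divided power form was recently constructed by Chang, Hu and Hu \cite{CHH2} in types $A$, $B$, $C$, $D$ over $\ZZ[1/2]$. They proved a triangular decomposition and a PBW theorem, and identified the associated graded algebra with Garland's form. The coproduct is not considered there. Here we prove these results for all simple Lie algebras and over $\ZZ$, and we show that the form is a Hopf algebra.

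Let $\fg$ be a simple Lie algebra. Drinfeld's relations \cite{D} contain the half-integers $(\alpha_i,\alpha_j)/2$. We remove them by translating the spectral parameter at each node by a suitable half-integer, and write $e_{i,r},f_{i,r},h_{i,r}$ for the resulting generators. Put $x^{(m)}=x^m/m!$ and
\[
\cY_\ZZ=\ZZ\bigl\langle e_{i,r}^{(m)},f_{i,r}^{(m)}\bigm| i\in I,\ r,m\geq0\bigr\rangle\subset Y(\fg).
\]
Our main result (Theorems~\ref{thm:hopf}, \ref{thm:graded} and \ref{thm:pbw}) is that $\cY_\ZZ$ is a Hopf algebra over $\ZZ$, that
\[
\cY_\ZZ^{<}\otimes\cH_\ZZ\otimes\cY_\ZZ^{>}\xrightarrow{\;\sim\;}\cY_\ZZ,
\qquad
\gr\cY_\ZZ=U_\ZZ(\fg[t]),
\]
and that $\cY_\ZZ$ has a PBW basis built from divided powers of root vectors. The Cartan part $\cH_\ZZ$ is generated by the binomials in the $h_{i,0}$ and the coefficients of the series $Q_i(u)$ introduced in \cite{CHH2}. In classical type, inverting $2$ gives the algebra of \cite{CHH2}.

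The main difficulty is to bound $\gr\cY_\ZZ$ from above. In \cite{CHH2} this bound comes from a basis of the positive part, obtained in \cite{CHH1} by shuffle algebra computations in each classical type. We use the coproduct instead. The ring $\cY_\ZZ$ is generated by Kostant's form and the divided powers of a single element $e_{i,1}$, with $\alpha_i$ long. We compute $\Delta(\exp(se_{i,1}))$ in closed form (Proposition~\ref{prop:coproduct}). The answer resembles the extended Jordanian twists of \cite{KLM}, and it is integral. So $\gr\cY_\ZZ$ is closed under the coproduct, and it suffices to bound its primitive elements. The Weyl group reduces this to rank one, where we use explicit modules. No result of \cite{CHH1} is needed.

Next let $\kk$ be an algebraically closed field, and let $\sY_\kk=\kk\otimes\cY_\ZZ$ be the hyper Yangian. We show that its finite dimensional simple modules $L(\mathbf D)$ are indexed by all tuples $\mathbf D$ of monic polynomials (Theorem~\ref{thm:simples}). Finite dimensional modules with these highest weights were constructed in \cite{CHH2} for classical $\fg$ in characteristic $p>3$.

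For the remaining results we assume that $p$ exceeds the lacing number. Thus $p$ is any prime in types $A,D,E$, while $p\geq3$ in types $B,C,F$ and $p\geq5$ in type $G$. We construct a surjective Hopf algebra homomorphism
\[
\Fr\colon\sY_\kk\longrightarrow\kk\otimes U_\ZZ(\fg[t]),
\qquad
e_{i,r}^{(pm)}\longmapsto(e_i\otimes t^r)^{(m)},
\]
whose Hopf kernel is the small Yangian (Theorems~\ref{thm:frobenius} and \ref{thm:small}). The finite dimensional simple modules of the small Yangian are exactly the restrictions of the $L(\mathbf D)$ with $\mathbf D$ $p$-reduced (Theorem~\ref{thm:curtis}). Their parametrization by $p$-reduced polynomials is due to \cite{CHH2} for classical $\fg$ and $p>3$, following the case of $\mathfrak{gl}_2$ in \cite{CHT}. Finally, every $L(\mathbf D)$ is the tensor product of such a module with the Frobenius pullback of a product of evaluation modules (Theorem~\ref{thm:steinberg}). One result of \cite{CHH2} is not extended here, namely the presentation of the small Yangian by generators and relations.

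Section~\ref{sec:prelim} collects the facts we use about Yangians and Garland's form. Section~\ref{sec:rank-one} treats rank one, and Section~\ref{sec:general} proves the main result. The Frobenius homomorphism is constructed in Section~\ref{sec:frobenius} and applied to simple modules in Section~\ref{sec:modules}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Drinfeld Yangians and shifted generators}

Let $\fg$ be a split simple Lie algebra over $\QQ$, with simple roots $\alpha_i$ $(i\in I)$, positive roots $\Phi^+$ and Chevalley basis $e_\beta,f_\beta,h_i$. Normalize the invariant form so that $d_\beta=(\beta,\beta)/2$ is $1$ for the roots of minimal length. Put $d_i=d_{\alpha_i}$ and $a_{ij}=(\alpha_i,\alpha_j)/d_i$. Roots of maximal length are called long. We write $\{a,b\}=ab+ba$.

The Yangian $Y=Y(\fg)$ is the $\QQ$-algebra with generators $\dot x^+_{i,r}=\dot e_{i,r}$, $\dot x^-_{i,r}=\dot f_{i,r}$, $\dot h_{i,r}$ $(i\in I,\ r\in\NN)$ and relations
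\begin{gather}
[\dot h_{i,r},\dot h_{j,s}]=0,\qquad
[\dot e_{i,r},\dot f_{j,s}]=\delta_{ij}\dot h_{i,r+s},\label{eq:ef}\\
\begin{gathered}
{}[\dot h_{i,0},\dot x^\pm_{j,s}]=\pm a_{ij}\dot x^\pm_{j,s},\\
[\dot h_{i,r+1},\dot x^\pm_{j,s}]-[\dot h_{i,r},\dot x^\pm_{j,s+1}]
=\pm\tfrac12d_ia_{ij}\{\dot h_{i,r},\dot x^\pm_{j,s}\},
\end{gathered}\label{eq:hx}\\
[\dot x^\pm_{i,r+1},\dot x^\pm_{j,s}]-[\dot x^\pm_{i,r},\dot x^\pm_{j,s+1}]
=\pm\tfrac12d_ia_{ij}\{\dot x^\pm_{i,r},\dot x^\pm_{j,s}\},\label{eq:xx}\\
\sum_{\sigma\in\mathfrak S_m}
\ad\dot x^\pm_{i,r_{\sigma(1)}}\cdots\ad\dot x^\pm_{i,r_{\sigma(m)}}(\dot x^\pm_{j,s})=0
\qquad(i\ne j,\ m=1-a_{ij}).\label{eq:serre}
\end{gather}
It is graded by the root lattice, and it has an anti-automorphism $\tau$ exchanging $\dot e_{i,r}$ with $\dot f_{i,r}$ and fixing $\dot h_{i,r}$.

Since the Dynkin diagram is a tree, we can choose $\kappa_i\in\frac12\ZZ$ such that
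\[
c_{ij}:=\tfrac12d_ia_{ij}+\kappa_i-\kappa_j
\]
is an integer whenever $a_{ij}\neq0$. Fix such a choice. For $x=e,f,h$ put
\[
x_{i,r}=\sum_{l=0}^r\binom rl\kappa_i^{r-l}\dot x_{i,l},
\]
and define $x_i(\varphi)$, linearly in a polynomial $\varphi(t)$, by $x_i(t^r)=x_{i,r}$. The relations involving a single index $i$ keep their form in the new generators.

Let $Y^>,Y^<,Y^0$ be the subalgebras generated by the $e_{i,r}$, the $f_{i,r}$ and the $h_{i,r}$, and let $Y_i$ be generated by all generators with index $i$. The loop filtration $F_\bullet$ gives $x_{i,r}$ degree $r$. Subrings carry the induced filtration, and the leading term of an element in $\gr Y$ is called its symbol. We use four standard facts.

\smallskip
(Y1) (PBW theorem; \cite{Lev}, \cite[Section~2]{GTL}.) We have $\gr Y=U(\fg[t])$, where $x_{i,r}$ has symbol $x_it^r:=x_i\otimes t^r$. Multiplication $Y^<\otimes Y^0\otimes Y^>\to Y$ is an isomorphism of filtered spaces. The algebra $Y^>$ is presented by the positive relations \eqref{eq:xx}, \eqref{eq:serre}, and $Y_i$ by the relations with index $i$. We identify $F_0Y$ with $U(\fg)$.

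\smallskip
(Y2) (\cite[Theorem~2.6 and its proof]{GRW}, \cite[Section~4]{GNW}.) The algebra $Y$ is a filtered Hopf algebra, inducing the usual Hopf structure on $U(\fg[t])$. The counit $\epsilon$ kills the generators. There is a linear map $J\colon\fg\to Y$ with $[a,J(b)]=J([a,b])$, and
\begin{align}
\dot e_{i,1}&=J(e_i)+\frac{d_i}4\{h_i,e_i\}+\frac14\sum_{\beta\in\Phi^+}d_\beta\{f_\beta,[e_\beta,e_i]\},\label{eq:J}\\
\Delta(e_{i,1})&=e_{i,1}\otimes1+1\otimes e_{i,1}+d_ih_i\otimes e_i+\sum_{\beta\in\Phi^+}d_\beta f_\beta\otimes[e_\beta,e_i].\label{eq:Delta-e}
\end{align}
A suitable linear combination $\xi$ of the elements $\dot h_{j,1}-\frac12d_jh_j^2$ and $h_j$ satisfies
\begin{equation}\label{eq:xi}
\begin{gathered}
{}[\xi,e_{i,r}]=e_{i,r+1},\qquad[\xi,f_{i,r}]=-f_{i,r+1},\\
\Delta(\xi)=\xi\otimes1+1\otimes\xi-\sum_{\beta\in\Phi^+}\hgt(\beta)d_\beta f_\beta\otimes e_\beta.
\end{gathered}
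\end{equation}

\smallskip
(Y3) (\cite{Kn}.) Put $H_i(u)=1+d_i\sum_{r\ge0}h_{i,r}u^{-r-1}$. The coefficients of $\Delta H_i(u)-H_i(u)\otimes H_i(u)$ lie in $\sum_{\mu>0}Y_{-\mu}\otimes Y_\mu$, where subscripts denote weights.

\smallskip
(Y4) (\cite{D}.) For monic $D_i\in\mathbb C[u]$, the simple highest weight $\mathbb C\otimes Y$-module on whose highest vector $H_i(u)$ acts by $D_i(u+d_i)/D_i(u)$ is finite dimensional.

\smallskip
The shift does not affect (Y3) and (Y4), since it only replaces $u$ by $u-\kappa_i$ in the $i$-th Cartan series.

As $\fg$ and $J(\fg)$ generate $Y$, the adjoint action of $\fg$ is locally finite. Hence
\[
T_j=\exp(\ad e_j)\exp(-\ad f_j)\exp(\ad e_j)
\]
defines a filtered automorphism of $Y$, and an automorphism of $U(\fg[t])$, lifting the $j$-th simple reflection. Since $(\ad a)^n(b)/n!=\sum_l(-1)^la^{(n-l)}ba^{(l)}$, the maps $T_j^{\pm1}$ preserve every subring containing all $e_j^{(m)}$ and $f_j^{(m)}$.

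\subsection{The Cartan generators}

Following \cite{CHH2}, define the series $Q_i(u)=\sum_{m\geq0}P_{i,m}u^{-m}$ by $P_{i,0}=1$ and
\begin{equation}\label{eq:Q}
(1+d_i/u)^{h_{i,0}}Q_i(u+d_i)=H_i(u)Q_i(u).
\end{equation}
This has a unique solution, because it is equivalent to the recursion
\[
mP_{i,m}=\sum_{l<m}\Bigl(d_i^{m-l}\binom{h_{i,0}-l}{m+1-l}-h_{i,m-l}\Bigr)P_{i,l}.
\]
The leading part of this recursion is Newton's identity. So $P_{i,m}\in F_mY$, with symbol $\Lambda_{i,m}$ given by
\[
\Lambda_i(z)=\sum_{m\geq0}\Lambda_{i,m}z^m=\exp\Bigl(-\sum_{r\geq1}\frac{h_it^r}{r}z^r\Bigr).
\]

Let $\cY_\ZZ^>$ and $\cY_\ZZ^<$ be the subrings of $Y$ generated by all $e_{i,r}^{(m)}$ and by all $f_{i,r}^{(m)}$, and let $\cY_\ZZ$ be generated by both. Let $\cH_\ZZ$ be generated by all $\binom{h_{i,0}}m$ and $P_{i,m}$. Using only one index $i$, we obtain subrings $\cY_i^>,\cY_i^<,\cY_i,\cH_i$ of $Y_i$.

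\subsection{Garland's integral form}\label{subsec:garland}

Write $U_\ZZ=U_\ZZ(\fg[t])$. By \cite[Theorem~5.8]{Gar} (see also \cite[Section~1.3]{BMM}), this subring of $U(\fg[t])$ has the $\ZZ$-basis
\begin{equation}\label{eq:garland-basis}
\prod_{\beta,r}(f_\beta t^r)^{(l_{\beta,r})}\cdot
\prod_i\binom{h_i}{m_i}\prod_{i,\,r\geq1}\Lambda_{i,r}^{m_{i,r}}\cdot
\prod_{\beta,r}(e_\beta t^r)^{(n_{\beta,r})},
\end{equation}
for any fixed orders of the factors in the outer products. By \cite[Lemma~7.5]{Gar},
\begin{equation}\label{eq:garland-identity}
e_i^{(n)}(f_it)^{(n)}\equiv(-1)^n\Lambda_{i,n}\pmod{U(\fg[t])\,\mathfrak n^+[t]}.
\end{equation}

\begin{lemma}\label{lem:generation}
The ring $U_\ZZ(\fsl_2[t])$ is generated by the divided powers of $e$, $f$ and $et$. The ring $U_\ZZ$ is generated by the divided powers of the $e_it^r$ and $f_it^r$.
\end{lemma}

\begin{proof}
Garland's form for the derived affine algebra of $\fsl_2$ is generated by the divided powers of the real root vectors. By the action of the affine Weyl group, it is generated by those of the four Chevalley generators. Kostant's commutation formulas then show that its positive part is generated by the $e^{(m)}$ and $(ft)^{(m)}$. This positive part contains all $(et^r)^{(m)}$, $(ft^{r+1})^{(m)}$ and $\Lambda_m$, and $ft=\pm T_1(et)$. This gives the first assertion. The second follows from the first and the action of the $T_j$.
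\end{proof}

Let $X=\{e_\beta t^r,f_\beta t^r,h_it^r\}$, a basis of $\fg_\ZZ[t]$. Identify $\ZZ[\Lambda_{i,1},\Lambda_{i,2},\dots]$ with the Hopf algebra of symmetric functions, so that $h_it^r$ is the $r$-th power sum for $r\geq1$. In \eqref{eq:garland-basis}, replace the monomials in the $\Lambda_{i,r}$ by monomial symmetric functions. We obtain a basis $b_{\mathbf n}$ of $U_\ZZ$, indexed by finitely supported $\mathbf n\in\NN^X$, with
\begin{equation}\label{eq:coalgebra}
\Delta(b_{\mathbf n})=\sum_{\mathbf n'+\mathbf n''=\mathbf n}b_{\mathbf n'}\otimes b_{\mathbf n''}.
\end{equation}
Call $|\mathbf n|=\sum_xn_x$ the order of $b_{\mathbf n}$. The basis elements of order one are the elements of $X$. More generally,
\begin{equation}\label{eq:ordinary-monomials}
\prod_xx^{n_x}=\Bigl(\prod_xn_x!\Bigr)b_{\mathbf n}+\text{terms of lower order}.
\end{equation}
For a field $\kk$, put $\sU_\kk=\kk\otimes U_\ZZ$ and $\overline\Delta(a)=\Delta(a)-a\otimes1-1\otimes a$. By \eqref{eq:coalgebra}, the space of primitive elements of $\sU_\kk$ is $\fg_\kk[t]$. Moreover, if $a$ has order at most $n$ and $\epsilon(a)=0$, then both tensor factors of $\overline\Delta(a)$ have order less than $n$.

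The next two lemmas are variants of the principle that a connected coalgebra is controlled by its primitive elements (cf.\ \cite{HR}). For a $\kk\otimes U_\ZZ(\fg)$-module $V$ and $c\in\kk$, let $V(c)$ be the $\sU_\kk$-module obtained by evaluation at $t=c$.

\begin{lemma}\label{lem:faithful}
Let $\kk$ be infinite. Let $\mathcal V$ be a family of finite dimensional $\kk\otimes U_\ZZ(\fg)$-modules on whose direct sum $\fg_\kk$ acts faithfully. Then no nonzero element of $\sU_\kk$ annihilates all modules $V_1(c_1)\otimes\dots\otimes V_N(c_N)$ with $N\geq0$, $V_l\in\mathcal V$ and distinct $c_l\in\kk$.
\end{lemma}

\begin{proof}
Let $K$ be the common annihilator. Matrix coefficients are polynomial in the $c_l$, so $K$ also annihilates the products with repeated points. These form a family closed under tensor products. Hence $\Delta(K)$ maps to zero in $(\sU_\kk/K)^{\otimes2}$, and $\epsilon(K)=0$.

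Suppose that $a\in K$ is nonzero and has minimal order $n$. The elements of order less than $n$ embed in $\sU_\kk/K$, so $\overline\Delta(a)=0$. Thus $a\in\fg_\kk[t]$. Then $a(c)=0$ for all $c\in\kk$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:rigidity}
Let $L$ be an additive subgroup of $U(\fg[t])$ containing $U_\ZZ$. If $\Delta(L)\subset L\otimes_\ZZ L$, $\epsilon(L)\subset\ZZ$ and $L\cap\fg[t]\subset U_\ZZ$, then $L=U_\ZZ$.
\end{lemma}

\begin{proof}
Otherwise choose $a\in L\setminus U_\ZZ$ of minimal order $n$. We may assume that $\epsilon(a)=0$ and, after passing to a multiple, that $pa\in U_\ZZ$ for a prime $p$. The subgroup $L_{<n}$ of elements of order less than $n$ lies in $U_\ZZ$. The group $L/L_{<n}$ is torsion free, hence flat, so $(L\otimes L)/(L_{<n}\otimes L_{<n})$ is torsion free. Therefore
\[
\overline\Delta(a)\in L_{<n}\otimes L_{<n}\subset U_\ZZ\otimes U_\ZZ.
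\]
Thus $pa$ is primitive modulo $p$, and $pa=x+pa'$ with $x\in\fg_\ZZ[t]$ and $a'\in U_\ZZ$. Now $a-a'=x/p\in L\cap\fg[t]\subset U_\ZZ$, a contradiction.
\end{proof}

\section{The integral form in rank one}\label{sec:rank-one}

In this section we fix $i$ and drop it from $d_i$, the generators and the Cartan series. Since $d$ need not be invertible in $\ZZ$, we cannot rescale it to $1$.

\subsection{A family of modules}

For $N\geq0$, let
\[
\mathcal O_N=\ZZ[z_1,\dots,z_N]\bigl[(z_j-z_l)^{-1}\bigm|j\neq l\bigr].
\]
Let $W_N$ be the free $\QQ\otimes\mathcal O_N$-module with basis $v_S$, where $S\subset\{1,\dots,N\}$. Write $S^c$ for the complement of $S$, and put
\[
\zeta^\pm(j,S)=\prod_{l\in S\setminus\{j\}}\frac{z_j-z_l\pm d}{z_j-z_l}.
\]
The following formulas are a version of the Yangian action on the equivariant cohomology of cotangent bundles of Grassmannians, in the fixed point basis (cf.\ \cite{Var,GTL}).

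\begin{lemma}\label{lem:modules}
The algebra $Y_i$ acts on $W_N$ by
\begin{align*}
e(\varphi)v_S&=\sum_{j\in S}\varphi(z_j)\zeta^-(j,S)v_{S\setminus\{j\}},\\
f(\varphi)v_S&=\sum_{j\in S^c}\varphi(z_j)\zeta^+(j,S^c)v_{S\cup\{j\}},\\
H(u)v_S&=H_S(u)v_S,\qquad
H_S(u)=\prod_{l\in S^c}\frac{u-z_l+d}{u-z_l}\prod_{l\in S}\frac{u-z_l-d}{u-z_l}.
\end{align*}
For this action, $h_0v_S=(N-2|S|)v_S$ and
\begin{equation}\label{eq:W-action}
\begin{aligned}
e(\varphi)^{(m)}v_S&=\sum_{E\subset S,\ |E|=m}\Bigl(\prod_{j\in E}\varphi(z_j)\zeta^-(j,S\setminus E)\Bigr)v_{S\setminus E},\\
f(\varphi)^{(m)}v_S&=\sum_{E\subset S^c,\ |E|=m}\Bigl(\prod_{j\in E}\varphi(z_j)\zeta^+(j,S^c\setminus E)\Bigr)v_{S\cup E},\\
Q(u)v_S&=\prod_{l\in S^c}\Bigl(1-\frac{z_l}u\Bigr)\prod_{l\in S}\Bigl(1-\frac{z_l+d}u\Bigr)^{-1}v_S.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Deleting $j$ from $S$ multiplies $H_S(u)$ by $(u-z_j+d)/(u-z_j-d)$. This gives \eqref{eq:hx}. In $[e(\varphi),f(\psi)]v_S$, the two terms which add $a\notin S$ and delete $b\in S$ cancel, since
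\[
\frac{z_b-z_a-d}{z_b-z_a}=\frac{z_a-z_b+d}{z_a-z_b}.
\]
The coefficient of $v_S$ is $d^{-1}\sum_j(\varphi\psi)(z_j)\operatorname{Res}_{u=z_j}H_S(u)$. By partial fractions this is the eigenvalue of $h(\varphi\psi)$, which proves \eqref{eq:ef}.

Up to a factor independent of $r$ and $s$, the coefficient of $v_{S\setminus\{a,b\}}$ in $e_re_sv_S$ is the symmetrization of $z_a^rz_b^s(z_a-z_b+d)/(z_a-z_b)$ in $a,b$. So the positive relation \eqref{eq:xx} follows from the antisymmetry of
\[
(z_a^rz_b^s+z_a^sz_b^r)\frac{(z_a-z_b)^2-d^2}{z_a-z_b}.
\]
For the negative relation, replace $d$ by $-d$.

The first two formulas in \eqref{eq:W-action} follow from
\[
\sum_{\sigma\in\mathfrak S_m}\prod_{a<b}\frac{z_{\sigma(a)}-z_{\sigma(b)}\pm d}{z_{\sigma(a)}-z_{\sigma(b)}}=m!.
\]
Indeed, the left side is symmetric with at most simple poles on the diagonals, so it is a polynomial. It has degree at most zero, and its component of degree zero is $m!$. Finally, the stated eigenvalue of $Q(u)$ solves \eqref{eq:Q}, as one checks for each factor separately.
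\end{proof}

\subsection{The PBW theorem}

\begin{theorem}\label{thm:rank-one}
\leavevmode
\begin{enumerate}
\item[(a)] We have $\cH_i\subset\cY_i$ and $\gr\cY_i=U_\ZZ(\fsl_2[t])$. The ordered products
\begin{equation}\label{eq:rank-basis}
\prod_rf_r^{(l_r)}\cdot\binom{h_0}{m_0}\prod_{r\geq1}P_r^{m_r}\cdot\prod_re_r^{(n_r)}
\end{equation}
form a $\ZZ$-basis of $\cY_i$.
\item[(b)] The ring $\cY_i$ is generated by the divided powers of $e_0$, $f_0$ and $e_1$.
\item[(c)] If $\varphi=\sum_{r\le n}a_rt^r$ has indeterminate coefficients, then $e(\varphi)^{(m)}$ and $f(\varphi)^{(m)}$ are polynomials in the $a_r$ with coefficients in $\cY_i^>$ and $\cY_i^<$, respectively.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $A$ be the ring of elements of $Y_i$ whose matrix on $W_N$ has entries in $\mathcal O_N$ for every $N$. By Lemma~\ref{lem:modules}, it contains $\cY_i$, $\cH_i$ and the coefficients of the polynomials in (c). We claim that $\gr A\subset U_\ZZ(\fsl_2[t])$.

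Grade $\mathcal O_N$ by $\deg z_j=1$. The matrix entries of $a\in F_nY_i$ have degree at most $n$. Their components of degree $n$ form the matrix of the symbol $\bar a$ on $V(z_1)\otimes\dots\otimes V(z_N)$, where $V$ is the two dimensional representation. Both statements are clear for $e_r$ and $f_r$, and they pass to products. So for $a\in A$, the matrix of $\bar a$ has entries in $\mathcal O_N$.

Let $m\geq1$ be minimal with $m\bar a\in U_\ZZ(\fsl_2[t])$, and suppose that a prime $p$ divides $m$. Then $m\bar a$ is nonzero modulo $p$, but its matrix entries lie in $p\mathcal O_N$. It therefore annihilates $V(c_1)\otimes\dots\otimes V(c_N)$ for all $N$ and all distinct $c_l\in\overline\FF_p$. This contradicts Lemma~\ref{lem:faithful}, since $\fsl_2$ acts faithfully on $V$ in every characteristic. Hence $m=1$, proving the claim.

The products \eqref{eq:rank-basis} lie in $A$, and their symbols form the basis \eqref{eq:garland-basis}. So $\gr A=U_\ZZ(\fsl_2[t])$, and by induction on the filtration these products form a basis of $A$. By Lemma~\ref{lem:generation} and the same induction, $A$ is generated by the elements in (b). Thus $A=\cY_i$, which proves (a) and (b). The basis shows that $A\cap Y^>=\cY_i^>$ and $A\cap Y^<=\cY_i^<$, which gives (c).
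\end{proof}

By (c), the elements $e_i(\varphi)^{(m)}$ and $f_i(\varphi)^{(m)}$ are defined in $R\otimes\cY_i$ for every commutative ring $R$ and every $\varphi\in R[t]$. For $\varphi\in\ZZ[t][[z]]$, they are power series in $z$ with coefficients in $\cY_i^>$ and $\cY_i^<$.

\section{Integral forms in arbitrary type}\label{sec:general}

\subsection{Commutation relations with Cartan generators}

This subsection adapts \cite[Section~4.1]{CHH2} to the shifted generators. Put $z=u^{-1}$ and
\[
K_{ij}=
\begin{cases}
(1-zt)\bigl(1-z(t+d_i)\bigr),&i=j,\\[2pt]
\prod_{l=1}^{-a_{ij}}\bigl(1-z(t+c_{ij}+ld_i)\bigr)^{-1},&i\neq j.
\end{cases}
\]
By the choice of the $\kappa_i$, these are units of $\ZZ[t][[z]]$.

\begin{lemma}\label{lem:conjugation}
For $\varphi\in\ZZ[t][[z]]$ we have
\begin{equation}\label{eq:conjugation}
\begin{aligned}
(1+z)^{h_{i,0}}e_j(\varphi)^{(m)}&=e_j\bigl((1+z)^{a_{ij}}\varphi\bigr)^{(m)}(1+z)^{h_{i,0}},\\
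Q_i(u)e_j(\varphi)^{(m)}&=e_j(K_{ij}\varphi)^{(m)}Q_i(u).
\end{aligned}
\end{equation}
The same holds for $f_j$, with $(1+z)^{a_{ij}}$ and $K_{ij}$ replaced by their inverses.
\end{lemma}

\begin{proof}
It suffices to take $m=1$ and $\varphi\in\ZZ[t]$ and, using $\tau$, to consider $e_j$. The first identity is clear. Summing \eqref{eq:hx} over $r$ and shifting gives
\begin{equation}\label{eq:H-conjugation}
H_i(u)e_j(\varphi)H_i(u)^{-1}=e_j\Bigl(\frac{u-t+c_{ji}}{u-t-c_{ij}}\,\varphi\Bigr).
\end{equation}
Since $c_{ij}+c_{ji}=d_ia_{ij}$, we have
\[
\frac{K_{ij}(u+d_i)}{K_{ij}(u)}=(1+d_i/u)^{-a_{ij}}\frac{u-t+c_{ji}}{u-t-c_{ij}}.
\]
Put $G(u)=(1+d_i/u)^{-h_{i,0}}H_i(u)=1+O(u^{-2})$. Then $e_j(K_{ij}\varphi)$ and $Q_i(u)e_j(\varphi)Q_i(u)^{-1}$ both solve $Z(u+d_i)=G(u)Z(u)G(u)^{-1}$, and they have the same constant term. If their difference began with $au^{-n}$, comparing coefficients of $u^{-n-1}$ would give $nd_ia=0$. So they are equal.
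\end{proof}

We state the next lemma in a form which will also be used in Section~\ref{sec:frobenius}.

\begin{lemma}\label{lem:straightening}
Let $B$ be an algebra over a commutative ring, generated by the images of ring homomorphisms $\cY_i\to B$ $(i\in I)$. Suppose that, in $B$, the $\cH_i$ commute with each other, $\cY_i^>$ commutes with $\cY_j^<$ for $i\neq j$, and the identities of Lemma~\ref{lem:conjugation} hold. Then $B=B^<B^0B^>$, where the three subalgebras are generated by the images of the $\cY_i^<$, the $\cH_i$ and the $\cY_i^>$.
\end{lemma}

\begin{proof}
Give $e_{i,r}^{(m)}$ and $f_{i,r}^{(m)}$ length $m$, and the Cartan generators length $0$. Let $B_n$ be the span of the products of length at most $n$. By Lemma~\ref{lem:conjugation} and Theorem~\ref{thm:rank-one}(c), Cartan generators can be moved across divided powers in either direction without changing the length.

By \eqref{eq:ef} and \eqref{eq:hx}, the commutator $[e_{i,r}^{(a)},f_{i,s}^{(b)}]$ lies in
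\[
\sum_{l\geq1}Y^<_{-(b-l)\alpha_i}Y^0Y^>_{(a-l)\alpha_i}.
\]
By Theorem~\ref{thm:rank-one}(a), it is therefore an integer combination of products of length at most $a+b-2$. Hence $B_n\subset B^<B^0B^>+B_{n-1}$, and the lemma follows by induction.
\end{proof}

Using (Y1), define filtered projections $\pi^>=\epsilon\otimes\epsilon\otimes1\colon Y\to Y^>$ and $\HC=\epsilon\otimes1\otimes\epsilon\colon Y\to Y^0$. Note that $\epsilon(Q_i(u))=1$. Applying Lemma~\ref{lem:straightening} to $B=\cY_\ZZ$, we obtain:

\begin{corollary}\label{cor:triangular}
We have $\cY_\ZZ=\cY_\ZZ^<\cH_\ZZ\cY_\ZZ^>$. In particular, $\HC(\cY_\ZZ)=\cH_\ZZ$ and $\pi^>(\cY_\ZZ)=\cY_\ZZ\cap Y^>=\cY_\ZZ^>$.
\end{corollary}

\begin{lemma}\label{lem:one-generator}
If $\alpha_i$ is long, then $\cY_\ZZ$ is generated by $U_\ZZ(\fg)$ and the divided powers of $e_{i,1}$.
\end{lemma}

\begin{proof}
Let $A$ be the subring that they generate. It contains $\cY_i$ by Theorem~\ref{thm:rank-one}(b). Suppose that $\cY_j\subset A$ and $a_{jl}=-1$. With $c=c_{jl}+d_j\in\ZZ$, Lemma~\ref{lem:conjugation} gives
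\[
e_l\bigl(1-z(t+c)\bigr)^{(m)}=Q_j(u)^{-1}e_{l,0}^{(m)}Q_j(u)\in A[[z]].
\]
So the homogeneous polynomial $e_l(a+b(t+c))^{(m)}$ in $a,b$ has coefficients in $A$. Taking $a=-c$ and $b=1$ gives $e_{l,1}^{(m)}\in A$, and hence $\cY_l\subset A$. Root lengths do not increase along a path in the Dynkin diagram which starts at a long node. Thus every node is reached from $i$ by such steps.
\end{proof}

\subsection{The coproduct}\label{subsec:coproduct}

Fix a long simple root $\alpha=\alpha_i$, and write $x=e_{i,1}$, $e=e_i$, $h=h_i$ and $d=d_i$. Every root $\gamma\neq\pm\alpha$ has $\gamma(h)\in\{0,\pm1\}$. So the positive roots $\beta$ with $[e_\beta,e]\neq0$ form the set
\[
\Gamma=\{\beta\in\Phi^+\mid\beta(h)=-1\}.
\]
For $\beta\in\Gamma$ put $g_\beta=[e_\beta,e]=\pm e_{\beta+\alpha}$. The $f_\beta$ and $g_\beta$ with $\beta\in\Gamma$ form a basis of the $1$-eigenspace of $\ad h$. The $2$-eigenspace is $\QQ e$, and there are no larger eigenvalues. Comparing weights, we see that the only nonzero brackets among $e$, the $f_\beta$ and the $g_\beta$ are
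\[
[f_\beta,g_\beta]=-[h_\beta,e]=(d/d_\beta)\,e,\qquad\text{where }h_\beta=[e_\beta,f_\beta].
\]
All these elements commute with $e$, and hence with $J(e)$. By \eqref{eq:J},
\[
x=J(e)+\kappa_ie+\frac d4\{h,e\}+\frac14\sum_{\beta\in\Gamma}d_\beta\{f_\beta,g_\beta\}.
\]
It follows that, for $\beta\in\Gamma$,
\begin{equation}\label{eq:x-commutators}
\begin{gathered}
{}[x,e]=de^2,\qquad
[x,f_\beta]=\tfrac d2ef_\beta-\tfrac d2ef_\beta=0,\\
[x,g_\beta]=\tfrac d2eg_\beta+\tfrac d2eg_\beta=d\,eg_\beta.
\end{gathered}
\end{equation}

\begin{proposition}\label{prop:coproduct}
Let $s$ be an indeterminate, and put $w=sd\,(1\otimes e)$. In $(Y\otimes Y)[[s]]$ we have
\begin{multline}\label{eq:exp-coproduct}
\Delta(\exp sx)=\exp\Bigl(\frac{s\,x\otimes1}{1-w}\Bigr)
\prod_{\beta\in\Gamma}\exp\Bigl(\frac{sd_\beta\,f_\beta\otimes g_\beta}{1-w}\Bigr)\\
\times(1-w)^{-h\otimes1}\exp(s\,1\otimes x).
\end{multline}
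\end{proposition}

\begin{proof}
We use the following rule twice. Let $C(s)$ be a series without constant term, whose coefficients lie in a commutative subalgebra stable under $\ad y$. If $C'-[y,C]=b$ is independent of $s$, then
\begin{equation}\label{eq:rule}
\exp(s(y+b))=\exp(C)\exp(sy).
\end{equation}
Indeed, $\exp(C)y=(y-[y,C])\exp(C)$, so both sides solve $Z'=(y+b)Z$ with $Z(0)=1$.

Write $e_{(2)}=1\otimes e$. By \eqref{eq:Delta-e}, $\Delta(x)=y+b$, where
\[
y=1\otimes x+d\,h\otimes e,\qquad
b=x\otimes1+\sum_{\beta\in\Gamma}d_\beta f_\beta\otimes g_\beta.
\]
By \eqref{eq:x-commutators}, the summands of $b$ commute with each other and with $e_{(2)}$. Using also $[h,x]=2x$ and $[h,f_\beta]=f_\beta$, we get
\[
[y,e_{(2)}]=de_{(2)}^2,\qquad[y,b]=2de_{(2)}b.
\]
For $C=sb/(1-w)$, this gives
\[
C'-[y,C]=\frac b{(1-w)^2}-\frac{2wb}{1-w}-\frac{w^2b}{(1-w)^2}=b.
\]
Hence $\Delta(\exp sx)=\exp\bigl(sb/(1-w)\bigr)\exp(sy)$.

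Now take $C=-(h\otimes1)\log(1-w)$. Then
\[
C'-[1\otimes x,C]=\frac{d\,h\otimes e}{1-w}-\frac{(d\,h\otimes e)w}{1-w}=d\,h\otimes e.
\]
So \eqref{eq:rule} gives $\exp(sy)=(1-w)^{-h\otimes1}\exp(s\,1\otimes x)$.
\end{proof}

\begin{theorem}\label{thm:hopf}
The ring $\cY_\ZZ$ is a Hopf subalgebra of $Y$ over $\ZZ$.
\end{theorem}

\begin{proof}
Kostant's form $U_\ZZ(\fg)$ is a Hopf subalgebra. By Lemma~\ref{lem:one-generator}, it remains to consider the $x^{(m)}$. We have $(f_\beta\otimes g_\beta)^{(n)}=f_\beta^{(n)}\otimes g_\beta^n$ and
\[
(1-w)^{-h\otimes1}=\sum_{n\geq0}\binom{-h}n\otimes(-sde)^n.
\]
So every factor in \eqref{eq:exp-coproduct} has coefficients in $\cY_\ZZ\otimes\cY_\ZZ$. More precisely, $\Delta(x^{(m)})-x^{(m)}\otimes1$ is a sum of terms $x^{(l)}a\otimes a'$ with $l<m$, $a\in U_\ZZ(\fg)$ and $a'\in\cY_\ZZ$. The antipode axiom and induction on $m$ now show that the antipode of $x^{(m)}$ lies in $\cY_\ZZ$.
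\end{proof}

\subsection{Relation with Garland's integral form}

\begin{theorem}\label{thm:graded}
We have $\gr\cY_\ZZ=U_\ZZ(\fg[t])$.
\end{theorem}

\begin{proof}
We apply Lemma~\ref{lem:rigidity} to the ring $L=\gr\cY_\ZZ$. It contains $U_\ZZ$ by Lemma~\ref{lem:generation}, and $\epsilon(L)=\ZZ$.

The graded pieces of $L$ are torsion free, hence flat. So the tensor product filtration on $\cY_\ZZ\otimes\cY_\ZZ$ has associated graded group $L\otimes L$. This embeds in $\gr(Y\otimes Y)$, so the filtration agrees with the one induced from $Y\otimes Y$. Theorem~\ref{thm:hopf} therefore gives $\Delta(L)\subset L\otimes L$.

It remains to show that $L\cap\fg[t]\subset U_\ZZ$. Since $L$ is graded by weight and by degree, we may consider homogeneous elements. Suppose that $c\,e_\beta t^r$ or $c\,f_\beta t^r$ lies in $L$, with $c\in\QQ$. Applying the $T_j$, we obtain $c\,e_it^r\in L$ for some $i$. Choose $a\in\cY_\ZZ$ of weight $\alpha_i$ with $a-ce_{i,r}\in F_{r-1}Y$. Then $\pi^>(a)-ce_{i,r}\in F_{r-1}Y$. By Corollary~\ref{cor:triangular}, $\pi^>(a)$ lies in the component of $\cY_\ZZ^>$ of weight $\alpha_i$, which is $\bigoplus_l\ZZ e_{i,l}$. Hence $c\in\ZZ$.

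Finally, suppose that $a\in\cY_\ZZ$ has symbol $h't^r$, with $h'$ in the Cartan subalgebra. Then $\HC(a)\in\cH_\ZZ$ has the same symbol. The ring $\cH_\ZZ$ is spanned by the products $\prod_i\binom{h_{i,0}}{m_i}\prod_{i,l}P_{i,l}^{m_{i,l}}$, whose symbols are distinct members of the basis \eqref{eq:garland-basis}. Thus $h't^r\in\gr\cH_\ZZ\subset U_\ZZ$.
\end{proof}

\subsection{Root vectors and the PBW theorem}

Put $d_{\max}=\max_id_i$; this is the lacing number of $\fg$.

\begin{lemma}\label{lem:root-vectors}
For every $\beta\in\Phi^+$ and $r\in\NN$ there is an element $e_\beta(r)\in F_rY^>$ with symbol $e_\beta t^r$ whose divided powers all lie in $\cY_\ZZ^>$. It can be taken to be $\pm1/n$ times an iterated commutator of the $e_{i,l}$, where no prime factor of $n$ exceeds $d_{\max}$.
\end{lemma}

\begin{proof}
For $r=0$ take $e_\beta$. Its divided powers lie in $\cY_\ZZ\cap Y^>=\cY_\ZZ^>$, and the structure constants of $\mathfrak n^+$ have absolute value at most $d_{\max}$.

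For $\mathbf r\in\NN^I$, the substitution $e_{i,l}\mapsto e_{i,l+r_i}$ preserves \eqref{eq:xx} and \eqref{eq:serre}. By (Y1), it defines an endomorphism $\sigma_{\mathbf r}$ of $Y^>$, which preserves $\cY_\ZZ^>$. If $\beta=\sum n_i\alpha_i$ and $r=\sum n_ir_i$, then $\sigma_{\mathbf r}(e_\beta)$ has the required properties. Every positive root has some $n_i=1$, except for the highest root in types $E_8$, $F_4$ and $G_2$. That root has both $2$ and $3$ among its coefficients. So only the case of a long root $\beta$ and $r=1$ remains.

For a long positive root $\beta$, we construct a long simple root $\alpha_i$ and a product $T$ of the $T_j$ such that $T(e_i)=\pm e_\beta$ and $T(e_{i,1})\in Y^>$. Then $e_\beta(1)=\pm T(e_{i,1})$ has its divided powers in $\cY_\ZZ\cap Y^>=\cY_\ZZ^>$.

We use induction on the height. If $\beta$ is not simple, choose $j$ with $n=\beta(h_j)>0$. Let $T'$ and $i$ be chosen for the long positive root $\beta'=\beta-n\alpha_j$, and put $a=T'(e_{i,1})$. The root vector $T'^{-1}(f_j)$ has eigenvalue $-\alpha_j(h_{\beta'})=1$ under $\ad h_i$. In the notation of Subsection~\ref{subsec:coproduct}, it is therefore $\pm f_\gamma$ or $\pm g_\gamma$ with $\gamma\in\Gamma$. In the second case, \eqref{eq:x-commutators} would give $[f_j,a]=\pm d_if_je_{\beta'}$. This is impossible, because $[f_j,Y^>]\subset Y^0Y^>$. So the first case holds, and \eqref{eq:x-commutators} gives $[f_j,a]=0$.

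Thus $a$ is a lowest weight vector of weight $-n$ for the $j$-th copy of $\fsl_2$, and
\[
T_j(a)=\pm\frac1{n!}(\ad e_j)^n(a)\in Y^>.
\]
Take $T=T_jT'$. Since $n\leq d_{\max}$, the last assertion also holds.
\end{proof}

Fix such root vectors, and put $f_\beta(r)=\tau(e_\beta(r))$.

\begin{theorem}\label{thm:pbw}
For any fixed orders of the factors in the outer products, the elements
\begin{equation}\label{eq:pbw}
\prod_{\beta,r}f_\beta(r)^{(l_{\beta,r})}\cdot
\prod_i\binom{h_{i,0}}{m_i}\prod_{i,\,r\geq1}P_{i,r}^{m_{i,r}}\cdot
\prod_{\beta,r}e_\beta(r)^{(n_{\beta,r})}
\end{equation}
form a $\ZZ$-basis of $\cY_\ZZ$. The three factors run over bases of $\cY_\ZZ^<$, $\cH_\ZZ$ and $\cY_\ZZ^>$, and multiplication is an isomorphism
\[
\cY_\ZZ^<\otimes\cH_\ZZ\otimes\cY_\ZZ^>\xrightarrow{\;\sim\;}\cY_\ZZ.
\]
\end{theorem}

\begin{proof}
These elements lie in $\cY_\ZZ$, and their symbols are, up to sign, the elements \eqref{eq:garland-basis}. By Theorem~\ref{thm:graded} they form a basis of $\cY_\ZZ$, compatible with the filtration. By (Y1), the three factors run over $\QQ$-bases of $Y^<$, $Y^0$ and $Y^>$. Hence they are $\ZZ$-bases of the intersections of these algebras with $\cY_\ZZ$. As they lie in $\cY_\ZZ^<$, $\cH_\ZZ$ and $\cY_\ZZ^>$, the remaining assertions follow.
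\end{proof}

\begin{remark*}
Theorem~\ref{thm:rank-one}(c) applies to both the shifted and the unshifted generators. So $\cY_\ZZ[1/2]$ is generated over $\ZZ[1/2]$ by the divided powers of the $\dot e_{i,r}$ and $\dot f_{i,r}$. In classical type it is the algebra of \cite{CHH2}, after rescaling the generators by powers of $2$ in type $B$. Over $\ZZ$ the shift cannot be omitted: for $\fsl_3$, the element
\[
[\dot e_{1,1},\dot e_{2,0}]-[\dot e_{1,0},\dot e_{2,1}]=-e_1e_2+\tfrac12[e_1,e_2]
\]
does not lie in $U_\ZZ(\fg)$.
\end{remark*}

\section{The Frobenius homomorphism and the small Yangian}\label{sec:frobenius}

For an algebraically closed field $\kk$, put $\sY_\kk=\kk\otimes\cY_\ZZ$, and define $\sY_\kk^<$, $\cH_\kk$, $\sY_\kk^>$ similarly. By Theorem~\ref{thm:pbw}, $\gr\sY_\kk=\sU_\kk$. A character $\chi$ of $\cH_\kk$ extends to the subalgebra $\cH_\kk\sY_\kk^>$ by zero in positive weights. Inducing it to $\sY_\kk$ gives the Verma module $M(\chi)$, which is free over $\sY_\kk^<$ on its highest vector.

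In this section, $\kk$ has characteristic $p>d_{\max}$.

\subsection{The Frobenius homomorphism}

Let $R$ be a commutative $\kk$-algebra. For $\varphi\in R[t]$, define $\Nm\varphi\in R[t]$ by
\[
(\Nm\varphi)(t^p-t)=\prod_{a\in\FF_p}\varphi(t+a).
\]
This map is multiplicative. We have $\Nm(t^r)=t^r$ and $\Nm(c)=c^p$ for $c\in R$. We set $y^{(m/p)}=0$ if $p\nmid m$.

\begin{lemma}\label{lem:frobenius-rank-one}
For each $i$ there is a homomorphism $\kk\otimes\cY_i\to\sU_\kk$ such that, for all $R$ and all $\varphi\in R[t]$,
\begin{equation}\label{eq:Fr}
\begin{gathered}
e_i(\varphi)^{(m)}\mapsto(e_i\otimes\Nm\varphi)^{(m/p)},\qquad
f_i(\varphi)^{(m)}\mapsto(f_i\otimes\Nm\varphi)^{(m/p)},\\
(1+z)^{h_{i,0}}\mapsto(1+z^p)^{h_i},\qquad
Q_i(u)\mapsto(1-u^{1-p})^{h_i}\Lambda_i\Bigl(\frac1{u^p-u}\Bigr).
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Let $c_1,\dots,c_n\in\kk$ be distinct. The $\mathcal O_{pn}$-span of the $v_S$ in $W_{pn}$ is a $\cY_i$-module. Specialize the $z_j$ to the $pn$ distinct roots of $\prod_l(u^p-u-c_l)$. These roots form $n$ cosets of $\FF_p$, which we call blocks. Translation by $d_i$ permutes each block cyclically.

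Let $S$ be a union of blocks, and consider the term of $f_i(\varphi)^{(m)}v_S$ indexed by $E$ in \eqref{eq:W-action}. If $E$ is not a union of blocks, there are $j\in E$ and $l\in S^c\setminus E$ with $z_l=z_j+d_i$, so the term vanishes. If $E$ is a union of blocks, each factor $\zeta^+(j,S^c\setminus E)$ telescopes to $1$. The product of the $\varphi(z_j)$ over the $l$-th block is $(\Nm\varphi)(c_l)$. The same argument applies to $e_i(\varphi)^{(m)}$. The $l$-th block contributes the factor
\[
\Bigl(\frac{u^p-u-c_l}{u^p}\Bigr)^{\pm1}=\Bigl((1-u^{1-p})\Bigl(1-\frac{c_l}{u^p-u}\Bigr)\Bigr)^{\pm1}
\]
to the eigenvalue of $Q_i(u)$, and $(1+z^p)^{\pm1}$ to that of $(1+z)^{h_{i,0}}$. The sign is negative for the blocks in $S$.

So the $v_S$ with $S$ a union of blocks span a submodule. If we identify it with $V(c_1)\otimes\dots\otimes V(c_n)$, where $V=\kk^2$, then each element on the left in \eqref{eq:Fr} acts as its proposed image. By Lemma~\ref{lem:faithful} for $\fsl_2$, every relation among the former elements holds among the latter.
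\end{proof}

No presentation of $\sY_\kk$ is needed to glue these maps. Only the relations listed in Lemma~\ref{lem:straightening} have to be checked.

\begin{theorem}\label{thm:frobenius}
The maps \eqref{eq:Fr} extend to a surjective homomorphism of Hopf algebras $\Fr\colon\sY_\kk\to\sU_\kk$.
\end{theorem}

\begin{proof}
Let $B\subset\sY_\kk\times\sU_\kk$ be the subalgebra generated by the graphs of the maps in Lemma~\ref{lem:frobenius-rank-one}. It surjects onto the first factor by definition, and onto the second by Lemma~\ref{lem:generation}. We must show that $(0,b)\in B$ implies $b=0$.

We first check that Lemma~\ref{lem:straightening} applies to $B$. Only the identities of Lemma~\ref{lem:conjugation} in the second factor need an argument. For $c\in\ZZ$ we have $\Nm(1-z(t+c))=u^{-p}(u^p-u-t)$. Therefore
\[
\Nm K_{ij}=\Bigl((1-u^{1-p})\Bigl(1-\frac t{u^p-u}\Bigr)\Bigr)^{a_{ij}},
\qquad\Nm(1+z)=1+z^p.
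\]
On the other hand, for an indeterminate $y$, conjugation by $(1+y)^{h_i}$ and by $\Lambda_i(y)$ replaces $\psi$ in $(e_j\otimes\psi)^{(m)}$ by $(1+y)^{a_{ij}}\psi$ and by $(1-yt)^{a_{ij}}\psi$, respectively. For $f_j$ the inverse factors occur. This gives the required identities, so $B=B^<B^0B^>$. The algebra $B$ is graded by the root lattice, if we multiply the weights of $\sU_\kk$ by $p$.

Let $W=V_1(c_1)\otimes\dots\otimes V_n(c_n)$, where the $V_l$ are finite dimensional simple $\kk\otimes U_\ZZ(\fg)$-modules and the $c_l$ are distinct. If $\psi$ equals $1$ at $c_l$ and $0$ at the other points, then $(e_i\otimes\psi)^{(m)}$ and $(f_i\otimes\psi)^{(m)}$ act as $e_i^{(m)}$ and $f_i^{(m)}$ on the $l$-th factor alone. Hence $W$ is a simple $\sU_\kk$-module.

Let $v'$ be its highest vector. Through \eqref{eq:Fr}, it defines a character $\chi$ of $\cH_\kk=\bigotimes_i(\kk\otimes\cH_i)$. Let $v$ be the highest vector of $M(\chi)$, and consider
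\[
Z=B(v,v')=B^<(v,v')\subset M(\chi)\oplus W.
\]
The top graded component of $Z$ is $\kk(v,v')$, so $(0,v')\notin Z$. Since $W$ is simple, $Z\cap(0\oplus W)=0$, and $Z$ surjects onto $W$. If $(0,b)\in B$, then $0\oplus bW=(0,b)Z\subset Z$, so $bW=0$.

The Lie algebra $\fg_\kk$ acts faithfully on the sum of the finite dimensional simple $\kk\otimes U_\ZZ(\fg)$-modules. Indeed, the kernel is graded by the root lattice and stable under the $T_j$, and the fundamental modules show that it contains no $f_i$ and no nonzero Cartan element. Lemma~\ref{lem:faithful} now gives $b=0$. Thus $B$ is the graph of a surjective homomorphism $\Fr$.

By Lemma~\ref{lem:one-generator}, compatibility with $\Delta$ need only be checked on the divided powers of the $e_j$, the $f_j$ and $x=e_{i,1}$. It is clear for $e_j$ and $f_j$. Every root vector of $\fg_\kk$ is conjugate under the $T_j$ to some $\pm e_l$, so it lies in the ideal generated by the $e_l$ and is killed by $\Fr$. Hence $\Fr\otimes\Fr$ sends the right side of \eqref{eq:exp-coproduct} to $\Fr(\exp sx)\otimes\Fr(\exp sx)$. This is the coproduct of $\Fr(\exp sx)=\sum_ms^{pm}(e_it)^{(m)}$.
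\end{proof}

\subsection{The small Yangian}

As in \cite{CHH2}, the small Yangian $y_\kk\subset\sY_\kk$ is the subalgebra generated by the $e_{i,r}$ and $f_{i,r}$. Let $y_\kk^>$ and $y_\kk^<$ be generated by the $e_{i,r}$ and by the $f_{i,r}$, with augmentation ideals $J^>$ and $J^<$.

\begin{theorem}\label{thm:small}
The small Yangian is the Hopf kernel of $\Fr$, that is,
\[
y_\kk=\{a\in\sY_\kk\mid(1\otimes\Fr)\Delta(a)=a\otimes1\}.
\]
It has a basis, compatible with the filtration, consisting of the ordered products
\begin{equation}\label{eq:small-basis}
\prod_{\beta,r}f_\beta(r)^{l_{\beta,r}}\prod_{i,r}h_{i,r}^{m_{i,r}}\prod_{\beta,r}e_\beta(r)^{n_{\beta,r}}
\end{equation}
with all exponents less than $p$. Moreover, $\sY_\kk^<\cap\ker\Fr=J^<\sY_\kk^<$.
\end{theorem}

\begin{proof}
Denote the Hopf kernel by $y'$. Let $A$ be the $\ZZ_{(p)}$-subalgebra of $Y$ generated by the $e_{i,r}$ and $f_{i,r}$. By Lemma~\ref{lem:root-vectors}, it contains all $e_\beta(r)$ and $f_\beta(r)$. By \eqref{eq:xi}, $\ad\Delta(\xi)$ preserves $A\otimes A$, so induction on $r$ gives $\Delta(A)\subset A\otimes A$. Thus $y_\kk$ is a sub-bialgebra containing the products \eqref{eq:small-basis}. As $\Fr$ agrees with $\epsilon$ on $y_\kk$, we have $y_\kk\subset y'$.

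Define a linear map $\mathsf V\colon\sU_\kk\to\sU_\kk$ by $\mathsf V(b_{\mathbf n})=b_{\mathbf n/p}$, which is zero unless $p$ divides all $n_x$. Over $\FF_p$, this is the transpose of the $p$-th power map of the commutative dual algebra. It therefore commutes with coalgebra maps and tensor products, and in particular it is multiplicative.

By Theorem~\ref{thm:graded} and Lemma~\ref{lem:generation}, $F_n\sY_\kk$ is spanned by products of the $e_{i,r}^{(m)}$ and $f_{i,r}^{(m)}$ of total degree at most $n$. So $\Fr$ is filtered when $t$ has degree $p$ in the target. Comparing on generators gives $\gr\Fr=\mathsf V$. Consequently,
\[
\gr y'\subset\mathfrak u:=\{a\in\sU_\kk\mid(1\otimes\mathsf V)\Delta(a)=a\otimes1\}.
\]
By \eqref{eq:coalgebra}, the algebra $\mathfrak u$ is spanned by the $b_{\mathbf n}$ with all $n_x<p$. By \eqref{eq:ordinary-monomials}, the symbols of the products \eqref{eq:small-basis} form a basis of $\mathfrak u$. Hence these products form a basis of $y'$, and $y'=y_\kk$.

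Let $\sU_\kk^<=\gr\sY_\kk^<$. The kernel of $\mathsf V$ on $\sU_\kk^<$ is spanned by the $b_{\mathbf n}\in\sU_\kk^<$ with some $n_x$ prime to $p$. So it lies in the ideal generated by $\mathfrak n_\kk^-[t]$. This ideal is $\mathfrak n_\kk^-[t]\sU_\kk^<$, since $\mathfrak n_\kk^-[t]$ is stable under the adjoint action of $\sU_\kk^<$. Therefore
\[
\gr(\sY_\kk^<\cap\ker\Fr)\subset\mathfrak n_\kk^-[t]\sU_\kk^<\subset\gr(J^<\sY_\kk^<).
\]
Since $J^<\sY_\kk^<\subset\ker\Fr$, the last assertion follows.
\end{proof}

\section{Finite dimensional simple modules}\label{sec:modules}

\subsection{Simple modules of the hyper Yangian}

In this subsection, $\kk$ is algebraically closed of any characteristic. Let $\mathbf D=(D_i)_{i\in I}$ be a tuple of monic polynomials in $\kk[u]$, of degrees $\lambda_i$. Define a character $\chi_{\mathbf D}$ of $\cH_\kk$ by
\[
\chi_{\mathbf D}\Bigl(\binom{h_{i,0}}m\Bigr)=\binom{\lambda_i}m,\qquad
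\chi_{\mathbf D}(Q_i(u))=u^{-\lambda_i}D_i(u).
\]
By \eqref{eq:Q}, $\chi_{\mathbf D}(H_i(u))=D_i(u+d_i)/D_i(u)$.

Let $v$ be the highest vector of $M(\chi_{\mathbf D})$. The binomials in the $h_{i,0}$ separate integral weights, so every submodule is a sum of weight spaces. Hence $M(\chi_{\mathbf D})$ has a unique simple quotient $L(\mathbf D)$. As in \cite[Lemma~6.1]{CHH2}, consider the symmetric contravariant form
\begin{equation}\label{eq:form}
\langle av,bv\rangle=\chi_{\mathbf D}\bigl(\HC(\tau(a)b)\bigr).
\end{equation}
The right side is the coefficient of $v$ in $\tau(a)bv$. So the radical is the maximal submodule, and the form is nondegenerate on $L(\mathbf D)$.

\begin{theorem}\label{thm:simples}
The map $\mathbf D\mapsto L(\mathbf D)$ is a bijection from tuples of monic polynomials to isomorphism classes of finite dimensional simple $\sY_\kk$-modules.
\end{theorem}

\begin{proof}
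Fix the degrees $\lambda_i$. The dimension of $L(\mathbf D)$ is the rank of the Gram matrix of \eqref{eq:form} in a $\ZZ$-basis of $\cY_\ZZ^<$. By Corollary~\ref{cor:triangular}, its entries are integer polynomials in the coefficients of $\mathbf D$, independent of $\kk$. For algebraically independent complex coefficients, the rank is a finite number $n$ by (Y4). So all minors of size $n+1$ vanish as polynomials, and $\dim L(\mathbf D)\leq n$ over every field. The map is injective, since $L(\mathbf D)$ determines $\chi_{\mathbf D}$.

Let $L$ be a finite dimensional simple module. As a $\kk\otimes U_\ZZ(\fg)$-module, it is a rational module for the simply connected group of $\fg$ \cite[II.1.20]{Jan}. In particular it is a sum of integral weight spaces, and its set of weights is stable under the Weyl group. Choose a maximal weight $\lambda$ and an eigenvector $v\in L_\lambda$ of $\cH_\kk$, with character $\chi$. Then $L$ is a quotient of $M(\chi)$. Also $\lambda_i=\lambda(h_i)\geq0$, and $f_{i,1}^{(n)}v=0$ for $n>\lambda_i$. It remains to prove that $\chi(P_{i,n})=0$ for $n>\lambda_i$.

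Substitute $h_{i,0}=\lambda_i$ in $\HC(e_{i,0}^{(n)}f_{i,1}^{(n)})\in\cH_i$. By \eqref{eq:garland-identity}, the result has the form
\[
\Pi=(-1)^nP_{i,n}+\Pi',\qquad\Pi'\in\ZZ[P_{i,1},\dots,P_{i,n-1}],
\]
and $\chi(\Pi)=0$. The element $\Pi$ also annihilates $v_\varnothing\in W_{\lambda_i}$, because $f_{i,1}^{(n)}v_\varnothing=0$. On this vector $P_{i,1},\dots,P_{i,\lambda_i}$ have algebraically independent eigenvalues, and the later $P_{i,l}$ act by zero. Hence every monomial of $\Pi'$ contains some $P_{i,l}$ with $\lambda_i<l<n$. Induction on $n$ gives $\chi(P_{i,n})=0$.
\end{proof}

\begin{lemma}\label{lem:modulo-D}
In $L(\mathbf D)$, the vector $f_i(\varphi)^{(m)}v$ depends only on the class of $\varphi\in\kk[t]$ modulo $D_i(t)$.
\end{lemma}

\begin{proof}
Put $b=f_i(\varphi+D_i\psi)^{(m)}-f_i(\varphi)^{(m)}$. By nondegeneracy of \eqref{eq:form}, it suffices to show that $\chi_{\mathbf D}(\HC(ab))=0$ for all $a\in\cY_i^>$ of weight $m\alpha_i$. By Theorem~\ref{thm:rank-one}, this scalar is an integer polynomial in the roots $z_1,\dots,z_{\lambda_i}$ of $D_i$ and the coefficients of $\varphi$ and $\psi$. If these are indeterminates, the same polynomial is the eigenvalue of $ab$ on $v_\varnothing\in W_{\lambda_i}$. But $bv_\varnothing=0$ by \eqref{eq:W-action}, since $D_i(z_j)=0$.
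\end{proof}

\subsection{Simple modules of the small Yangian}

From now on, $\kk$ has characteristic $p>d_{\max}$. Following \cite{CHH2}, call $\mathbf D$ \emph{$p$-reduced} if no $D_i$ vanishes on a whole coset of $\FF_p$ in $\kk$. Part (a) below is an analogue of Curtis's theorem \cite{Cur}. Given (a), the proof of (b) follows \cite[Section~7]{CHH2}.

\begin{theorem}\label{thm:curtis}
\leavevmode
\begin{enumerate}
\item[(a)] If $\mathbf D$ is $p$-reduced, then $L(\mathbf D)$ is simple as a $y_\kk$-module.
\item[(b)] Every finite dimensional simple $y_\kk$-module is isomorphic to $L(\mathbf D)$ for a unique $p$-reduced $\mathbf D$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Write $L=L(\mathbf D)$. By Theorem~\ref{thm:small},
\[
J^<L=(\sY_\kk^<\cap\ker\Fr)v,
\]
so this subspace is stable under $\sY_\kk^<$. Replace each root of $D_i$ by an element of its $\FF_p$-coset which is not a root of $D_i$. This gives a monic polynomial $C$, coprime to $D_i$, with $\Nm C=\Nm D_i$. Given $r$, choose $\psi$ with $C\psi\equiv t^r$ modulo $D_i$. For $m>0$, Lemma~\ref{lem:modulo-D} and \eqref{eq:Fr} give
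\[
f_{i,r}^{(m)}v=\bigl(f_i(C\psi)^{(m)}-f_i(D_i\psi)^{(m)}\bigr)v\in J^<L.
\]
So $J^<L$ is the sum of all weight spaces below the highest one. Descending induction on the weight gives $L=y_\kk^<v$.

Elements of $J^<$ act nilpotently on $L$. Hence a vector $(c+a)v$ with $c\in\kk^\times$ and $a\in J^<$ generates $L$ over $y_\kk$. So every proper $y_\kk$-submodule lies in $J^<v$ and is orthogonal to $v$. If $L'$ is a nonzero $y_\kk$-submodule, then $L'^\perp$ is a proper one, since $\tau$ preserves $y_\kk$. Thus $v\in L'^{\perp\perp}=L'$, and $L'=L$.

(b) A positive monomial \eqref{eq:small-basis} has at most $(p-1)|\Phi^+|$ factors of each loop degree. So its degree grows at least quadratically in the number of factors. A product of $N$ elements from a fixed finite subset of $J^>$ has degree $O(N)$, and each monomial occurring in it has at least $N/\max_\beta\hgt(\beta)$ factors. The product therefore vanishes for large $N$. It follows that $J^>$, and likewise $J^<$, acts nilpotently on every finite dimensional module.

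Let $L$ be a finite dimensional simple $y_\kk$-module. The subspace killed by $J^>$ is nonzero, and it is stable under the $h_{i,r}$ by \eqref{eq:H-conjugation}. Choose a nonzero vector $v'$ in it with $H_i(u)v'=\psi_i(u)v'$ for all $i$. There is $\varphi\ne0$ with $f_i(\varphi)v'=0$. Applying the $e_{i,r}$ shows that $\varphi(u)\psi_i(u)$ is a polynomial, so $\psi_i$ is rational. By \eqref{eq:Q},
\[
\prod_{a=0}^{p-1}H_i(u+ad_i)=(1+pd_i/u)^{h_{i,0}}\frac{Q_i(u+pd_i)}{Q_i(u)},
\]
and the right side is $1$ in $\cH_\kk[[u^{-1}]]$. So the orders of $\psi_i$ sum to zero on each coset of $\FF_p$. There is thus a unique function $m_i\colon\kk\to\NN$, with minimum $0$ on every coset, such that $\operatorname{ord}_\eta\psi_i=m_i(\eta+d_i)-m_i(\eta)$. The polynomials $D_i=\prod_\eta(u-\eta)^{m_i(\eta)}$ form the unique $p$-reduced tuple with $\psi_i(u)=D_i(u+d_i)/D_i(u)$.

Consider $Z=y_\kk(v,v')=y_\kk^<(v,v')\subset L(\mathbf D)\oplus L$. As in (a), every proper submodule of $Z$ lies in $J^<Z\neq Z$. So $Z$ has a unique simple quotient, and $L\simeq L(\mathbf D)$. Finally, the $\psi_i$ are determined by the action of the $h_{i,r}$ on the line $L(\mathbf D)/J^<L(\mathbf D)$. This proves the uniqueness of $\mathbf D$.
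\end{proof}

\subsection{The tensor product theorem}

For a dominant weight $\mu$, let $V_\mu$ be the simple $\kk\otimes U_\ZZ(\fg)$-module of highest weight $\mu$. Taking the least multiplicity on each coset of $\FF_p$, we can write any tuple of monic polynomials as
\begin{equation}\label{eq:factorization}
D_i(u)=D_i^0(u)\prod_{l=1}^n(u^p-u-c_l)^{\mu_l(h_i)}.
\end{equation}
Here $\mathbf D^0$ is $p$-reduced, the $c_l\in\kk$ are distinct, and the $\mu_l$ are nonzero dominant weights. This expression is unique up to the order of the factors.

\begin{theorem}\label{thm:steinberg}
With the notation of \eqref{eq:factorization},
\[
L(\mathbf D)\simeq L(\mathbf D^0)\otimes\Fr^*\bigl(V_{\mu_1}(c_1)\otimes\dots\otimes V_{\mu_n}(c_n)\bigr).
\]
\end{theorem}

\begin{proof}
Put $L=L(\mathbf D^0)$ and $W=V_{\mu_1}(c_1)\otimes\dots\otimes V_{\mu_n}(c_n)$. By Theorem~\ref{thm:small}, an element $a\in y_\kk$ acts on $L\otimes\Fr^*W$ as $a\otimes1$. By Theorem~\ref{thm:curtis}(a) and Burnside's theorem, the image of $\sY_\kk$ contains $\operatorname{End}(L)\otimes1$. If $\mathsf S$ denotes the antipode, then
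\[
1\otimes a=\sum\bigl(\mathsf S(a_{(1)})\otimes1\bigr)\Delta(a_{(2)})\qquad(a\in\sY_\kk).
\]
So the image also contains every operator $1\otimes\Fr(a)$. We saw in the proof of Theorem~\ref{thm:frobenius} that $W$ is simple, and $\Fr$ is surjective. Hence these operators exhaust $1\otimes\operatorname{End}(W)$, and $L\otimes\Fr^*W$ is simple.

By (Y3), taking the component of weight $(0,0)$ of the coproduct defines a ring homomorphism $Y^0\to Y^0\otimes Y^0$, which sends $H_i(u)$ to $H_i(u)\otimes H_i(u)$. By uniqueness in \eqref{eq:Q}, it sends $Q_i(u)$ to $Q_i(u)\otimes Q_i(u)$. The other weight components of $\Delta(Q_i(u))$ are integral by Theorem~\ref{thm:hopf}, and they annihilate the tensor product of the two highest vectors. By \eqref{eq:Fr}, $Q_i(u)$ acts on this vector by
\[
u^{-\deg D_i^0}D_i^0(u)\prod_l\Bigl(\frac{u^p-u-c_l}{u^p}\Bigr)^{\mu_l(h_i)}=u^{-\deg D_i}D_i(u).
\]
Its weight takes the value $\deg D_i^0+p\sum_l\mu_l(h_i)=\deg D_i$ on $h_i$. Thus $L\otimes\Fr^*W\simeq L(\mathbf D)$.
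\end{proof}

\begin{thebibliography}{CHH2}

\bibitem[BMM]{BMM}
A.~Bianchi, T.~Macedo, A.~Moura,
{\em On Demazure and local Weyl modules for affine hyperalgebras},
Pacific J. Math. \textbf{274} (2015), 257--303.

\bibitem[CHH1]{CHH1}
H.~Chang, H.~Hu, Y.~Hu,
{\em Shuffle algebra realizations for modular Yangians},
arXiv:2603.23243 (2026).

\bibitem[CHH2]{CHH2}
H.~Chang, H.~Hu, Y.~Hu,
{\em Integral forms for Yangians of classical type},
arXiv:2610.05988 (2026).

\bibitem[CHT]{CHT}
H.~Chang, J.~Hu, L.~Topley,
{\em Modular representations of the Yangian $Y_2$},
J. Lond. Math. Soc. (2) \textbf{111} (2025), e70056.

\bibitem[CP]{CP}
V.~Chari, A.~Pressley,
{\em Quantum affine algebras at roots of unity},
Represent. Theory \textbf{1} (1997), 280--328.

\bibitem[Cur]{Cur}
C.~W.~Curtis,
{\em Representations of Lie algebras of classical type with applications to linear groups},
J. Math. Mech. \textbf{9} (1960), 307--326.

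\bibitem[D]{D}
V.~G.~Drinfeld,
{\em A new realization of Yangians and quantized affine algebras},
Soviet Math. Dokl. \textbf{36} (1988), 212--216.

\bibitem[Gar]{Gar}
H.~Garland,
{\em The arithmetic theory of loop algebras},
J. Algebra \textbf{53} (1978), 480--551.

\bibitem[GNW]{GNW}
N.~Guay, H.~Nakajima, C.~Wendlandt,
{\em Coproduct for Yangians of affine Kac--Moody algebras},
Adv. Math. \textbf{338} (2018), 865--911.

\bibitem[GRW]{GRW}
N.~Guay, V.~Regelskis, C.~Wendlandt,
{\em Equivalences between three presentations of orthogonal and symplectic Yangians},
Lett. Math. Phys. \textbf{109} (2019), 327--379.

\bibitem[GTL]{GTL}
S.~Gautam, V.~Toledano Laredo,
{\em Yangians and quantum loop algebras},
Selecta Math. (N.S.) \textbf{19} (2013), 271--336.

\bibitem[HR]{HR}
R.~G.~Heyneman, D.~E.~Radford,
{\em Reflexivity and coalgebras of finite type},
J. Algebra \textbf{28} (1974), 215--246.

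\bibitem[Jan]{Jan}
J.~C.~Jantzen,
{\em Representations of Algebraic Groups},
2nd ed., Math. Surveys Monogr. \textbf{107}, Amer. Math. Soc., Providence, RI, 2003.

\bibitem[JM]{JM}
D.~Jakeli\'c, A.~Moura,
{\em Finite-dimensional representations of hyper loop algebras},
Pacific J. Math. \textbf{233} (2007), 371--402.

\bibitem[KLM]{KLM}
P.~P.~Kulish, V.~D.~Lyakhovsky, A.~I.~Mudrov,
{\em Extended Jordanian twists for Lie algebras},
J. Math. Phys. \textbf{40} (1999), 4569--4586.

\bibitem[Kn]{Kn}
H.~Knight,
{\em Spectra of tensor products of finite dimensional representations of Yangians},
J. Algebra \textbf{174} (1995), 187--196.

\bibitem[Kos]{Kos}
B.~Kostant,
{\em Groups over $\mathbb Z$},
Proc. Sympos. Pure Math. \textbf{9}, Amer. Math. Soc., Providence, RI, 1966, 90--98.

\bibitem[Lev]{Lev}
S.~Z.~Levendorski\u{\i},
{\em On PBW bases for Yangians},
Lett. Math. Phys. \textbf{27} (1993), 37--42.

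\bibitem[Lus]{Lus}
G.~Lusztig,
{\em Quantum groups at roots of $1$},
Geom. Dedicata \textbf{35} (1990), 89--113.

\bibitem[St]{St}
R.~Steinberg,
{\em Representations of algebraic groups},
Nagoya Math. J. \textbf{22} (1963), 33--56.

\bibitem[Var]{Var}
M.~Varagnolo,
{\em Quiver varieties and Yangians},
Lett. Math. Phys. \textbf{53} (2000), 273--283.

\end{thebibliography}
\end{document}
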